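\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Po}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\wh}{\widehat}
\newcommand{\ave}[1]{\left\langle#1\right\rangle_{T,H}}

\begin{document}
\title[Short linear statistics and the GUE hypothesis]
{Short linear statistics determine the local distribution of the zeros of
Riemann's zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
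On the Riemann Hypothesis, every smooth linear statistic of the zeros at
height $T$ is close in mean square to a fixed polynomial in statistics that
involve only primes up to $T^{1/2+\varepsilon}$. The full GUE hypothesis is
equivalent to the random matrix model for linear statistics with Fourier
support in $(-1/2,1/2)$, and no smaller interval characterizes the sine
process.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the local distribution of the zeros of $\zeta(s)$
can be seen in the smooth counting functions of Hughes and Rudnick \cite{HR}.
We assume the Riemann Hypothesis throughout (a proof has been announced
\cite{Al}) and write the nontrivial zeros as $1/2+\ii\gamma$.

For a real Schwartz function $f$ put
$$
N_f(\tau)=\sum_\gamma f\Big(\frac{\log T}{2\pi}(\gamma-\tau)\Big),
$$
zeros being counted with multiplicity. Unlike \cite{HR}, we do not require $f$
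to be even. Write $e(x)=e^{2\pi\ii x}$ and $\wh f(u)=\int f(x)e(-xu)\,\dd x$,
and let $\F(\sigma)$ consist of those $f$ for which $\wh f$ has compact
support in $(-\sigma,\sigma)$. By the explicit formula, the fluctuating part
of $N_f$ is then a sum over prime powers below $T^\sigma$, namely
\begin{equation}\label{eq:primes}
-\frac{2}{\log T}\Re\sum_n\frac{\Lambda(n)}{n^{1/2+\ii\tau}}
\wh f\Big(\frac{\log n}{\log T}\Big).
\end{equation}
Fix $0<a\le1$ and a weight $w\ge0$ with $\int w=1$ and
$\wh w\in C_c^\infty(\R)$. Set $H=T^a$, and let $\ave{\cdot}$ be the average
over $\tau$ against $w((\tau-T)/H)\,\dd\tau/H$.

Montgomery \cite{Mo} found the pair correlation of the zeros, and Rudnick and
Sarnak \cite{RS} all the higher correlations, for test functions of restricted
Fourier support. Hughes and Rudnick proved that the first $m$ moments of $N_f$
are asymptotically Gaussian when $f\in\F(2a/m)$. All these results concern
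short sums over primes, and the usual obstacle to going further is the
behaviour of long ones.

Berry and Keating \cite{BK}, guided by the Riemann--Siegel formula, proposed
that long prime sums are encoded in short ones; see also \cite{BoK}. Our first
result proves a statement of this kind for linear statistics.

\begin{theorem}\label{thm:resurgence}
Let $\sigma>1-a/2$, so that any $\sigma>1/2$ is allowed when $H=T$. For every
real Schwartz function $f$ and every $\varepsilon>0$ there are
$f_1,\dots,f_r\in\F(\sigma)$ and a real polynomial $\Phi$, all independent of
$T$, such that
$$
\limsup_{T\to\infty}
\ave{\big|N_f-\Phi(N_{f_1},\dots,N_{f_r})\big|^2}<\varepsilon .
$$
\end{theorem}

The Riemann--Siegel formula needs the phase of the gamma factor as well as a
short sum. Here no phase is supplied. We will recover it from the statistics
themselves, by means of the Gaussian moments of \cite{HR}.

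In the random matrix model of \cite{HR,HR1} the zeros are replaced by the
scaled eigenangles of a large Haar unitary matrix. These converge to the
\emph{sine process}, the random subset $X\subset\R$ with correlation functions
$\det\big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\big)$. Write
$X(f)=\sum_{x\in X}f(x)$. We say that \emph{the model holds for $\F(\sigma)$}
if
\begin{equation}\label{eq:model}
\lim_{T\to\infty}\ave{N_f^m}=\E\,X(f)^m
\qquad\text{for all } f\in\F(\sigma),\ m\ge1 .
\end{equation}
The \emph{GUE hypothesis} asserts that the multiset
$X_\tau=\{\frac{\log T}{2\pi}(\gamma-\tau)\}$ converges in law to the sine
process. It contains Montgomery's pair correlation conjecture, all $n$-level
correlations with unrestricted support, and the spacing law.

\begin{theorem}\label{thm:gue}
The GUE hypothesis holds if and only if the model holds for $\F(1/2)$.
\end{theorem}

For $a=1$ and $\sigma=1/2$, the cases $m\le4$ of \eqref{eq:model} are exactly
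what \cite{HR} provides. The remaining moments of these same sums, over primes
below $\sqrt T$, are therefore equivalent to the whole GUE hypothesis.

This contrasts with the work of Lagarias and Rodgers \cite{LR1,LR2}. They show
that a process with half-integer spacings has the same $n$-level correlations
as the sine process, for every $n$, against test functions with Fourier
support in $[-1,1]^n$. Correlations are sums over distinct points.
Theorem~\ref{thm:gue} shows that when repeated points are included, the cube
$(-1/2,1/2)^n$ leaves no freedom at all.

Theorem~\ref{thm:gue} rests on the first part of the following result. The
second part shows that $1/2$ is the exact threshold. A \emph{configuration} is
a multiset of real numbers whose counting function grows at most polynomially.

\begin{theorem}\label{thm:sine}
\textup{(i)} Almost every sample $X$ of the sine process has the following
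property: if $Y$ is a configuration and $Y(f)=X(f)$ for all $f\in\F(1/2)$,
then $Y=X$.

\textup{(ii)} Let $0<\sigma<1/2$. Among the stationary random configurations
$Y$ such that $Y(f)$ has the law of $X(f)$ for every $f\in\F(\sigma)$, the
least possible mean density of distinct points is exactly $2\sigma$.
\end{theorem}

By (ii), the model for $\F(\sigma)$ implies that a proportion at least
$2\sigma$ of the zeros are distinct and at least $4\sigma-1$ are simple.

We do not prove the GUE hypothesis, and we evaluate no new case of
\eqref{eq:model}. Nor do we claim that the extremal process in (ii) has the
known correlations at frequencies beyond $\sigma$.

The finite prototype of these results is classical: by Newton's identities and
the functional equation, the determinant and the first $N/2$ traces of powers
of an $N\times N$ unitary matrix determine its spectrum \cite{Ha}. Our task is
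to dispense with the determinant and to work in infinite volume at the
critical bandwidth. We use Markov's exponential transform \cite{KN}, and
Jensen's formula in the manner of Levinson \cite{Le}. A different critical
density problem for the sine process, the completeness of exponentials, was
solved by Ghosh \cite{Gh}. The example in (ii) adapts the degree principle for
symmetric polynomials \cite{Ti}.

\section{Proofs}

\subsection{The limiting configurations}

Our arithmetic input is the following.

\begin{lemma}[\cite{HR,RS}]\label{lem:HR}
If $g_j\in\F(\sigma_j)$ and $\sigma_1+\dots+\sigma_m<2a$, then
$\ave{\prod_j(N_{g_j}-\int g_j)}$ tends to
\begin{equation}\label{eq:wick}
\sum_{\text{pairings}}\ \prod_{\{i,j\}}\int|u|\,\wh g_i(u)\wh g_j(-u)\,\dd u ,
\end{equation}
the sum being over partitions of $\{1,\dots,m\}$ into pairs.
\end{lemma}

\begin{remark}
In \cite{HR} this is stated for a single even function. The proof there
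multiplies out the sums \eqref{eq:primes} and needs only
$n_1\cdots n_m\le T^{2a-\varepsilon}$ to reduce to the diagonal, so it applies
unchanged.
\end{remark}

Give configurations the vague topology. Let $\G_a$ be the set of stationary
laws for which $\E\prod_j(X(g_j)-\int g_j)$ equals \eqref{eq:wick} whenever
$g_j\in\F(\sigma_j)$ and $\sum\sigma_j<2a$.

We use these standard facts about the sine process \cite{DE,HR1,So}. It
belongs to $\G_1\subseteq\G_a$, and it is mixing. Its correlation functions
are at most $1$. For $h\in L^1\cap L^2$ the variance of $X(h)$ is
$\int\min(|u|,1)|\wh h(u)|^2\dd u$. The probability that $[-A,A]$ is empty is
$\exp(-(\pi^2/2+o(1))A^2)$ \cite{Wi}.

Let $n_X$ be the right continuous counting function of $X$ with $n_X(0)=0$,
and put $S_X(t)=n_X(t)-t$. Call $X$ \emph{regular} if
$S_X(t)\ll(1+|t|)^{1/4}$.

\begin{lemma}\label{lem:limits}
Uniformly over $\G_a$, for Schwartz $g$ and $m\ge1$,
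\begin{equation}\label{eq:moments}
\|X(g)\|_m\ll_g m,\qquad \|S_X(t)\|_m\ll_m\log(2+|t|).
\end{equation}
Under any law in $\G_a$, almost every $X$ is regular. The set $\G_a$ is convex
and compact, and mixed moments of Schwartz statistics are continuous on it.
Every sequence $T\to\infty$ has a subsequence along which $X_\tau$ converges
to a law in $\G_a$, together with all such moments.
\end{lemma}

\begin{proof}
We may take $m$ even. Choose $\phi\in\F(a)$ with $\phi\ge0$ and $\phi\ge1$ on
$[0,1]$. The statistic of $\phi(x/m)$ has mean $O(m)$, variance $O(1)$ and a
Gaussian $m$-th moment. Hence $\|X([0,1])\|_m\ll m$, and stationarity gives
the first bound.

For the second, take $\psi\in\F(a/m)$ with $\int\psi=1$. The statistic of
$1_{(0,t]}*\psi$ has variance $O(\log(2+|t|))$ and a Gaussian $m$-th moment,
while $1_{(0,t]}-1_{(0,t]}*\psi$ decays rapidly away from $0$ and $t$.
Regularity follows from the Borel--Cantelli lemma at integer $t$. The bound for
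$X([0,1])$ gives tightness and uniform integrability, and so compactness and
continuity.

For the zeros we have $\|X_\tau([t,t+1])\|_m\ll_m1+|t|$. Indeed, if
$|t|\le\log T$, translation by $t$ moves $\tau$ by at most $2\pi$. The shifted
weights are all dominated by a multiple of one admissible weight, to which
Lemma~\ref{lem:HR} applies. If $|t|>\log T$, we use the bound
$O(\log(2+|s|))$ for the number of zeros in $[s,s+1]$. This gives tightness
and convergence of moments. Any limit is stationary, because a shift of $\tau$
by $O(1/\log T)$ changes its law by $o(1)$ in total variation.
\end{proof}

Fix a sequence $(g_j)$ dense in $\F(\sigma)$ for the Schwartz topology, and put
$\Pi_\sigma X=(X(g_j))_j$. Thus $\Pi_\sigma X=\Pi_\sigma Y$ exactly when
$X(f)=Y(f)$ for all $f\in\F(\sigma)$. By the Lusin--Souslin theorem, if
$\Pi_\sigma$ is injective on a Borel set, then its image and its inverse are
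Borel.

\subsection{Two configurations with the same statistics}

Write $z=x+\ii y$ and $r=2+|z|$. For $y>0$ and $h(t)\ll(1+|t|)^{1/4}$ put
$$
\mathcal Ch(z)=\int h(t)\Big(\frac1{z-t}+\frac t{1+t^2}\Big)\dd t,\qquad
\Po h(z)=\frac1\pi\int\frac{y\,h(t)}{(x-t)^2+y^2}\,\dd t .
$$
Then $\Im\mathcal Ch=-\pi\Po h$ for real $h$, and $\mathcal C1=-\pi\ii$.
Splitting the integrals at $|t|=2r$ gives
\begin{equation}\label{eq:cauchy}
\mathcal Ch(z)\ll r^{1/4}\log(2r/y),\qquad \Po h(z)\ll r^{1/4}.
\end{equation}

For regular $X$ define
$$
Z_X(z)=\exp\big(-\pi\ii z+\mathcal CS_X(z)\big),\qquad y>0 .
$$
Its argument on $\R\setminus X$ is $-\pi n_X$. Near a point $x_0$ of
multiplicity $m$, the exponent is $m\log(z-x_0)$ plus an analytic function.
By reflection $Z_X$ is therefore a real entire function whose zeros are $X$.
From \eqref{eq:cauchy}, and the sub-mean value inequality near the axis,
\begin{equation}\label{eq:growth}
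\log|Z_X(z)|\le\pi|y|+O(r^{1/3}),
\end{equation}
with equality for $|y|\ge1/2$. Translating $X$ translates $Z_X$ and multiplies
it by a constant. Finally put
$$
M_X(t)=\sum_{x\in X}(1+|x-t|)^{-3}.
$$

\begin{lemma}\label{lem:two}
Let $X$ be regular and let $\Pi_\sigma Y=\Pi_\sigma X$. There is a real
$\kappa$ such that $D=n_Y-n_X-\kappa$ satisfies $D(t)\ll_\sigma M_X(t)$. In
particular $Y$ is regular. There is also a constant $c\ne0$ of argument
$-\pi\kappa$ such that, for $y\ge y_0(\sigma)$,
\begin{equation}\label{eq:close}
\log\Big|\frac{Z_Y(z)}{cZ_X(z)}-1\Big|\le-2\pi\sigma y+O\big(\Po|D|(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi\in\F(\sigma)$ with $\phi\ge0$, $\int\phi=1$ and $\phi>0$ on
$[-1,1]$. Testing against translates of $\phi$ gives
$Y([t-1,t+1])\ll M_X(t)$, and hence $M_Y\ll M_X$. The function
$(n_Y-n_X)*\phi$ has derivative zero; call its value $\kappa$. With the rapidly
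decaying function $\rho=1_{[0,\infty)}-1_{[0,\infty)}*\phi$ we then have
$$
D(t)=\sum_{x\in Y}\rho(t-x)-\sum_{x\in X}\rho(t-x)\ll M_X(t)
\ll(1+|t|)^{1/4}.
$$

For $\psi\in\F(\sigma)$ the function $D*\psi$ is constant, and the constant is
zero because $D*\phi=0$. It follows that $D*h=0$ whenever
$h(t)\ll(1+|t|)^{-2}$ and $\wh h$ has compact support in $(-\sigma,\sigma)$,
since then $h=h*\psi$ for some such $\psi$.

The Poisson kernel $p_y$ has Fourier transform $e^{-2\pi|u|y}$. Let $\chi$ be
smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For
$y\ge3/\sigma$ define $q_y$ by
$\wh q_y(u)=\chi(y(|u|-\sigma))e^{-2\pi|u|y}$. Then
$$
q_y(t)=\frac{2e^{-2\pi\sigma y}}{y}\Re\Big(e(\sigma t)
\int\chi(v)e^{-2\pi v}e(vt/y)\,\dd v\Big)\ll e^{-2\pi\sigma y}p_y(t).
$$
The transform of $p_y-q_y$ is supported in $|u|\le\sigma-1/y$, so
$D*p_y=D*q_y$. Hence $V=\mathcal CD$ satisfies
$$
\Im V(z)\ll e^{-2\pi\sigma y}\Po|D|(z).
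$$
Now $|V'(z)|\ll\max_{|z'-z|=1}|\Im V(z')|$, so by Harnack's inequality $V'$
obeys the same bound for $y\ge y_0$. Thus $V$ tends to a real constant
$V_\infty$ as $y\to\infty$. Integrating vertically, and using
$p_{y'}\le(y'/y)p_y$ for $y'\ge y$, we get
$$
V(z)-V_\infty\ll e^{-2\pi\sigma y}\Po|D|(z).
$$
With $c=\exp(V_\infty-\pi\ii\kappa)$ we have
$Z_Y/(cZ_X)=\exp(V-V_\infty)$. The inequality $|e^\xi-1|\le|\xi|e^{|\xi|}$
gives \eqref{eq:close}.
\end{proof}

\subsection{Long statistics in terms of short ones}

\begin{proof}[Proof of Theorem \ref{thm:resurgence}]
We may assume $\sigma<1$. Fix $\lambda$ with
$(1-a)/2<\lambda<\sigma-1/2$, and put
$$
k(s)=\prod_{j\ge1}\frac{\sin\epsilon_js}{\epsilon_js},\qquad
\epsilon_j=\epsilon_1j^{-3/2},\qquad\sum_j\epsilon_j=2\pi\lambda .
$$
Then $\wh k$ is a smooth function with support exactly $[-\lambda,\lambda]$,
and
$$
k(s)\ll\exp\big(2\pi\lambda|\Im s|-|s|^{1/2}\big).
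$$
Let $\Omega$ be the set of regular $X$ such that
\begin{equation}\label{eq:gap}
\int_\R k(s)Z_X(z+s)\,\dd s=0\qquad\text{for all }z .
\end{equation}
It is a translation invariant Borel set.

We claim that $\Pi_\sigma$ is injective on the regular configurations outside
$\Omega$. Let $X$ be one of these, let $\Pi_\sigma Y=\Pi_\sigma X$, and put
$G=Z_Y-cZ_X$. By \eqref{eq:cauchy}, \eqref{eq:growth} and \eqref{eq:close},
\begin{equation}\label{eq:G}
\log|G(z)|\le-2\pi(\sigma-\tfrac12)y+O(r^{1/3}),\qquad y\ge0 .
\end{equation}
Moving the contour upwards gives $\int k(s)G(z+s)\,\dd s=0$. By conjugation
the same is true of $G^*=Z_Y-\bar cZ_X$. Since $G-G^*=(\bar c-c)Z_X$ and
$X\notin\Omega$, the constant $c$ is real. Then $G$ is real on the axis, and
\eqref{eq:G} shows that the mean of $\log|G|$ on large circles tends to
$-\infty$. So $G=0$ and $Y=X$, as claimed.

Proposition~\ref{prop:gap} below shows that $\Omega$ is null for every
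$\PP\in\G_a$. Under each such law, $X(f)$ is therefore almost surely a Borel
function of $\Pi_\sigma X$. By \eqref{eq:moments} each $X(g_j)$ has an
exponential moment, so polynomials in the $X(g_j)$ are dense in the square
integrable functions of $\Pi_\sigma X$. Hence
$$
\inf_\Phi\E_\PP|X(f)-\Phi(\Pi_\sigma X)|^2=0\qquad\text{for every }\PP\in\G_a,
$$
where $\Phi$ runs over real polynomials in finitely many coordinates. The
expectation is convex in $\Phi$, and is affine and continuous on the compact
convex set $\G_a$. By the minimax theorem \cite{Fa}, $\inf_\Phi$ and
$\max_\PP$ may be interchanged. So one polynomial makes the expectation less
than $\varepsilon$ on all of $\G_a$, and Lemma~\ref{lem:limits} completes the
proof.
\end{proof}

\begin{proposition}\label{prop:gap}
$\PP(\Omega)=0$ for every $\PP\in\G_a$.
\end{proposition}

\begin{proof}
Choose a function $v(x)=k(\delta_0x)e(\alpha_0x)$ whose Fourier transform is
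supported in the nonempty interval $(1/2-\lambda,a/2)$. With
$L=\exp(\mathcal CS_X)=e^{\pi\ii z}Z_X$, put
$$
F(s)=\int v(-x)\frac{L(x+\ii+s)}{L(x+\ii)}\,\dd x .
$$
By \eqref{eq:growth} this is analytic for $|\Im s|<1/2$. On $\Omega$, Fubini's
theorem and \eqref{eq:gap} give
\begin{equation}\label{eq:vanish}
\int k(s)e(-s/2)F(s)\,\dd s=0 .
\end{equation}
We will prove that for real $s,s'$,
\begin{equation}\label{eq:gram}
\E\big\{1_\Omega F(s)\overline{F(s')}\big\}
=4\pi^2ss'\,\PP(\Omega)\int_0^\infty|\wh v(\alpha)|^2e^{-4\pi\alpha}
\int_0^\alpha e(\beta(s-s'))\,\dd\beta\,\dd\alpha .
\end{equation}
Taking the mean square of \eqref{eq:vanish} over $\Omega$ then gives
$$
0=\PP(\Omega)\int_0^\infty|\wh v(\alpha)|^2e^{-4\pi\alpha}
\int_0^\alpha|\wh k'(\tfrac12-\beta)|^2\,\dd\beta\,\dd\alpha .
$$
The inner integral is positive for $\alpha>1/2-\lambda$, so $\PP(\Omega)=0$.

To prove \eqref{eq:gram}, consider the stationary process
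$$
\eta(x)=\frac{L'}{L}(x+\ii)=S_X*K(x),\qquad K(x)=-\frac1{(x+\ii)^2},\qquad
\wh K(u)=4\pi^2ue^{-2\pi u}1_{u>0}.
$$
We have $F^{(n)}(0)=v*B_n(0)$, where $B_n(x)=L^{(n)}(x+\ii)/L(x+\ii)$ is a
polynomial of degree $n$ in $\eta$ and its derivatives. Fix $n,n'$ and set
$$
U(x)=v*B_n(x)\ \overline{v*B_{n'}(x)} .
$$

First replace $\wh K$ by $\theta\wh K$, where
$\theta(u)=\chi_0(\epsilon u)-\chi_0(u/\epsilon)$ and
$\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$. This changes $K$, and each of
its derivatives, by $O(\epsilon^2(1+\epsilon|x|)^{-2}+\epsilon(1+|x|)^{-2})$.
By \eqref{eq:moments}, the modified $\eta$ and its derivatives converge to the
original ones in every $L^m(\PP)$ as $\epsilon\to0$.

By a smooth partition of unity, the modified $\eta$ is a finite sum of complex
linear statistics of mean zero, each with spectrum in an interval of
$(0,\infty)$ of length at most $\delta$. The spectrum of a product of these, or
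of their derivatives, lies in the sum of the intervals. For small $\delta$,
convolution with $v$ therefore removes every product in $B_n$ or $B_{n'}$
except those whose right endpoints add up to less than $a/2$. In a product of
four surviving terms or their conjugates the total is less than $2a$.

Consequently both $\E\,U(0)$ and $\E\,U(x)\overline{U(0)}$ are given by the
Gaussian rule \eqref{eq:wick}. The covariances in that rule decay, so the
covariance of $U(x)$ and $U(0)$ tends to zero as $x\to\infty$. As $\Omega$ is
invariant, the mean ergodic theorem gives
$\E\{1_\Omega U(0)\}=\PP(\Omega)\,\E\,U(0)$.

Letting $\epsilon\to0$, we obtain this identity for the original $U$, with
$\E\,U(0)$ computed as though $\eta$ were Gaussian with
$$
\E\,\eta(x)\eta(x')=0,\qquad\E\,\eta(x)\overline{\eta(x')}=-\xi^{-2},
\qquad\xi=x-x'+2\ii .
$$
For such a Gaussian process, the mean of
$\exp\big(\int_x^{x+s}\eta+\int_{x'}^{x'+s'}\bar\eta\big)$ is
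\begin{align*}
\exp\Big(-\int_0^s\!\!\int_0^{s'}\frac{\dd t'\,\dd t}{(\xi+t-t')^2}\Big)
&=1-\frac{ss'}{\xi(\xi+s-s')}\\
&=1+4\pi^2ss'\int_0^\infty e(\alpha\xi)\int_0^\alpha e(\beta(s-s'))
\,\dd\beta\,\dd\alpha .
\end{align*}
Integrate against $v(-x)\overline{v(-x')}$ and use $\wh v(0)=0$. This proves
\eqref{eq:gram} as an identity between Taylor coefficients at $s=s'=0$. In
particular $\|1_\Omega F^{(n)}(0)\|_2\ll(n+1)\pi^n$. The Taylor series of
$1_\Omega F$ thus converges for all $s$, in $L^2$ and almost surely. It
represents $1_\Omega F$ on the real line by analytic continuation, and
\eqref{eq:gram} follows.
\end{proof}

\subsection{The critical bandwidth}

At $\sigma=1/2$ the bound \eqref{eq:G} gives no decay. We use instead three
properties of the sine process.

\begin{lemma}\label{lem:sine}
Almost every sample $X$ of the sine process is regular and, after translation
by a suitable integer, avoids $0$ and satisfies
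\begin{enumerate}
\item[(a)] $\int_{-R}^RM_X(t)^2\,\dd t\ll R$ for $R\ge1$;
\item[(b)] $\inf_tM_X(t)=0$;
\item[(c)] $\inf_{R\ge1}J_R=-\infty$, where
$J_R=\sum_{x\in X}\log^+(R/|x|)-2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regularity is in Lemma~\ref{lem:limits}, and (a) follows from the ergodic
theorem.

Since the correlation functions are at most $1$, we have
$\E\,e^{X(h)}\le\exp\int(e^h-1)$ for $h\ge0$. Take
$h(x)=A^3(1+|x|)^{-3}1_{|x|>A}$. This shows that the points outside $[-A,A]$
contribute more than $\varepsilon$ to $M_X(0)$ with probability at most
$\exp(-\varepsilon A^3+O(A))$. For large $A$ that is less than the probability
that $[-A,A]$ is empty. So $M_X(0)\le\varepsilon$ with positive probability,
and ergodicity gives (b).

The function $h_R(x)=\log^+(R/|x|)$ has integral $2R$ and transform
$$
\wh h_R(u)=\frac1{\pi u}\int_0^{2\pi Ru}\frac{\sin t}t\,\dd t .
$$
Take $\psi\in\F(1/4)$ with $\wh\psi=1$ near $0$, and let
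$W=X(h_R*\psi)-2R$. Then $\E(J_R-W)^2\ll1$, while $W$ has mean zero, variance
$b^2\asymp\log R$ as $R\to\infty$, and fourth moment $3b^4$. H\"older's
inequality gives $\E|W|\ge b/\sqrt3$, so the negative part of $W$ has mean at
least $b/\sqrt{12}$. By the Paley--Zygmund inequality,
$\PP(W\le-b/\sqrt{48})\ge1/48$. Hence (c) holds with probability at least
$1/48$. By ergodicity it holds almost surely for some integer translate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sine}\textup{(i)}]
Let $X$ satisfy (a)--(c), and apply Lemma~\ref{lem:two} with $\sigma=1/2$. The
function $D$ takes values in $\Z-\kappa$ and is $O(M_X)$, so (b) forces
$\kappa\in\Z$. Thus $c$ is real, and $G=Z_Y-cZ_X$ is a real entire function.

Suppose $G\ne0$, and let $\mu_R$ denote the mean over the upper half of the
circle $|z|=R$. For $R\ge1$, Jensen's formula gives
$$
\mu_R\log|G|\ge-O(1),\qquad\mu_R\log|Z_X|=J_R+2R+O(1).
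$$
On the other hand $\mu_R(\pi y)=2R$, and by \eqref{eq:cauchy} the arcs with
$y<y_0$ contribute at most $O(1)$ to $\mu_R\log|G/Z_X|$. So \eqref{eq:close}
gives
$$
\mu_R\log|G/Z_X|\le-2R+O\big(1+\mu_R\Po|D|\big).
$$
Moreover
$$
\mu_R\Po|D|=\frac1{\pi^2}\int\frac{|D(t)|}{|t|}
\log\Big|\frac{R+|t|}{R-|t|}\Big|\,\dd t\ll1,
$$
by (a) and the Cauchy--Schwarz inequality on $|t|\le2R$ and on dyadic ranges
beyond. Together these bounds give $J_R\ge-O(1)$, contrary to (c). Hence $G=0$
and $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gue}]
The GUE hypothesis implies \eqref{eq:model} by Lemma~\ref{lem:limits}.
Conversely, suppose that the model holds for $\F(1/2)$, and let $\PP$ be a
limit law of $X_\tau$. By \eqref{eq:moments} the moments determine the law of
each $X(f)$. Since $\F(1/2)$ is a vector space, $\Pi=\Pi_{1/2}$ has the same
law under $\PP$ as under the sine process.

Let $\mathcal A$ be the Borel set of configurations described in
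Lemma~\ref{lem:sine}. For Borel $\mathcal B\subseteq\mathcal A$, the set
$\Pi\mathcal B$ is Borel and $\Pi^{-1}\Pi\mathcal B=\mathcal B$, by the
preceding proof. The two laws thus agree on the Borel subsets of $\mathcal A$,
which has full measure for the sine process. So $\PP$ is the sine law.
\end{proof}

\subsection{Below the critical bandwidth}

It remains to prove Theorem~\ref{thm:sine}(ii).

\subsubsection{An example with density $2\sigma$}

Let $\ell=\lfloor\sigma N\rfloor$. Given an $N\times N$ unitary matrix,
consider the $N$-tuples of angles whose power sums
$p_n=\sum_je^{\ii n\theta_j}$, for $1\le n\le\ell$, equal those of its
eigenangles. Maximize $\Re p_{\ell+1}$ on this compact set. At a maximum, the
gradients of $\Re p_{\ell+1}$ and of $\Re p_n,\Im p_n$ for $n\le\ell$ are
linearly dependent. So a nonzero trigonometric polynomial of degree at most
$\ell+1$ vanishes at every $\theta_j$, and at most $2\ell+2$ of the angles are
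distinct.

Select measurably a tuple with these power sums and at most $2\ell+2$ distinct
angles, taking the matrix from Haar measure. Rotate it by an independent
uniform angle, which preserves the law of $(p_1,\dots,p_\ell)$. Extend it
periodically and scale by $N/2\pi$. The result is a stationary configuration
$Y_N$ of mean density $1$, and for $f\in\F(\sigma)$
$$
Y_N(f)=\frac1N\sum_{|n|\le\ell}\wh f(n/N)p_n
$$
has the law of the corresponding unitary statistic.

A subsequential limit $Y$ is stationary. The contribution of $|x|>A$ to
$Y_N(|f|)$ has mean $\int_{|x|>A}|f|$, so $Y(f)$ has the law of $X(f)$. The
number of distinct points in an open interval is lower semicontinuous, so
their mean density in $Y$ is at most $2\sigma$.

\subsubsection{The lower bound}

Suppose that $Y$ is as in the theorem, but that its distinct points have mean
density less than $d$, where $d<d'<d''<2\sigma'<2\sigma$. Take
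$\psi\in\F(\sigma)$ with $\wh\psi=1$ on $[-\sigma',\sigma']$, and put
$\Psi_Y(t)=\sum_{x\in Y}\psi(t-x)$ for $0\le t\le R$. This random function has
the law of $\Psi_X$.

Let $A$ be large and fixed, let $R\to\infty$ through integers, and put
$I=[-\sqrt R,R+\sqrt R]$. Both processes have mean density $1$. For each of
them, with probability $1-o(1)$, there are at most $R^2$ points in $I$, and the
points outside $I$ change $\Psi$ by at most $R^{-A}/2$.

By Markov's inequality, $Y$ has at most $dR$ distinct points in $I$ with
probability bounded away from zero. Round these to multiples of $R^{-A-3}$ and
record their multiplicities. We find that, with probability bounded away from
zero, $\Psi_Y$ is uniformly within $R^{-A}$ of a member of a fixed family of at
most
\begin{equation}\label{eq:cover}
R^{(A+7)dR}
\end{equation}
functions. We show that this is impossible for $\Psi_X$.

Call a set \emph{sparse} if it is $s$-separated and has at most $d''B$ points
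in each interval $[jB,(j+1)B)$, $j\in\Z$. The points of $X$ with no neighbour
within $s$ have density at least $1-2s$. Fix $s$ small and then $B$ large. By
the ergodic theorem, with probability $1-o(1)$ the set
$X\cap[\sqrt R,R-\sqrt R]$ contains a sparse subset of size
$m=\lceil d'R\rceil$.

Beurling's interpolation theorem (see \cite{OU}) says that exponentials whose
frequencies are separated and have upper uniform density less than $2\sigma'$
form a Riesz sequence in $L^2(-\sigma',\sigma')$. Thus for sparse $\{x_j\}$,
\begin{equation}\label{eq:riesz}
\int_{-\sigma'}^{\sigma'}\Big|\sum_jh_je(x_ju)\Big|^2\dd u\gg|h|^2,
\qquad|h|^2=\sum_j|h_j|^2 .
\end{equation}
The constant is uniform, since otherwise a union of far-apart translates of
finite sparse sets would contradict the theorem. For $m$ points, the range
$|u|<R^{-2}$ contributes only $O(|h|^2/R)$ to \eqref{eq:riesz}. If the points
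lie in $[\sqrt R,R-\sqrt R]$, Plancherel's theorem and the decay of $\psi'$
therefore give
$$
\Big\|\sum_jh_j\psi'(t-x_j)\Big\|_{L^2[0,R]}\gg R^{-2}|h| .
$$

Fix a function $g$, and consider the sparse $m$-tuples in this interval for
which $\sum_j\psi(t-x_j)$ is uniformly within $2R^{-A}$ of $g$ on $[0,R]$.
Divide $[0,R]^m$ into $R^{5m}$ cubes of side $R^{-4}$. If two such tuples lie
in one cube and differ by $h$, the Taylor remainder has norm
$O(|h|^2)=O(R^{-7/2}|h|)$. Hence $|h|\ll R^{5/2-A}$. These tuples thus occupy
a volume at most $R^{(8-A)m}$, uniformly in $g$.

The density for the points of $X\cap I$ to be exactly a given tuple is at most
the correlation function, and so at most $1$. Integrate first over the $m$
sparse points and then over the others, which contribute a factor at most
$\sum_n|I|^n/n!\le e^{2R}$. Outside one event of probability $o(1)$, we see
that $\Psi_X$ is within $R^{-A}$ of any prescribed function with probability at
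most $e^{2R}R^{(8-A)d'R}$. For large $A$, the product of this with
\eqref{eq:cover} tends to zero. This contradiction completes the proof of
Theorem~\ref{thm:sine}. \qed

\begin{remark}
If the model holds for $\F(\sigma)$, the lower bound applies to every limit law
of $X_\tau$. By lower semicontinuity, a proportion at least $2\sigma-o(1)$ of
the zeros, weighted by $w((\gamma-T)/H)$, are then distinct. The number of
simple zeros is at least twice the number of distinct zeros minus the total,
which gives the proportion $4\sigma-1$ stated in the introduction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge, announcement of a proof of the Riemann Hypothesis,
November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem{BK} M.V. Berry and J.P. Keating, \emph{A rule for quantizing chaos?},
J. Phys. A 23 (1990).

\bibitem{BoK} E.B. Bogomolny and J.P. Keating, \emph{Gutzwiller's trace formula
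and spectral statistics: beyond the diagonal approximation}, Phys. Rev. Lett.
77 (1996).

\bibitem{DE} P. Diaconis and S.N. Evans, \emph{Linear functionals of
eigenvalues of random matrices}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Fa} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39
(1953).

\bibitem{Gh} S. Ghosh, \emph{Determinantal processes and completeness of random
exponentials: the critical case}, arXiv:1211.2435.

\bibitem{Ha} F. Haake, M. Ku\'s, H.-J. Sommers, H. Schomerus and
K. \.Zyczkowski, \emph{Secular determinants of random unitary matrices},
J. Phys. A 29 (1996).

\bibitem{HR} C.P. Hughes and Z. Rudnick, \emph{Linear statistics for zeros of
Riemann's zeta function}, C. R. Math. Acad. Sci. Paris 335 (2002).

\bibitem{HR1} C.P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying
zeros of $L$-functions}, Q. J. Math. 54 (2003).

\bibitem{KN} M.G. Krein and A.A. Nudelman, \emph{The Markov moment problem and
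extremal problems}, Amer. Math. Soc., 1977.

\bibitem{LR1} J.C. Lagarias and B. Rodgers, \emph{Higher correlations and the
Alternative Hypothesis}, arXiv:1905.12123.

\bibitem{LR2} J.C. Lagarias and B. Rodgers, \emph{Band-limited mimicry of point
processes by point processes supported on a lattice}, arXiv:1907.03391.

\bibitem{Le} N. Levinson, \emph{Gap and density theorems}, Amer. Math. Soc.,
1940.

\bibitem{Mo} H.L. Montgomery, \emph{The pair correlation of zeros of the zeta
function}, Proc. Sympos. Pure Math. 24 (1973).

\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{Functions with disconnected
spectrum}, Amer. Math. Soc., 2016.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions
and random matrix theory}, Duke Math. J. 81 (1996).

\bibitem{So} A. Soshnikov, \emph{Determinantal random point fields}, Russian
Math. Surveys 55 (2000).

\bibitem{Ti} V. Timofte, \emph{On the positivity of symmetric polynomial
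functions. I}, J. Math. Anal. Appl. 284 (2003).

\bibitem{Wi} H. Widom, \emph{The asymptotics of a continuous analogue of
orthogonal polynomials}, J. Approx. Theory 77 (1994).

\end{thebibliography}

\end{document}
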